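# Bounding the number of extra dimensions with dark energy and cosmic shear

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine what cosmology can reveal about the number $N$ of non-compact extra dimensions in covariant extrinsic gravity. For any brane and any extrinsic curvature, geometric dark energy (GDE) that satisfies the null energy condition obeys $8\pi G\rho\le3/L^2$, where $L$ is the radius of the extrinsic tube. The bound is sharp and independent of $N$. It supersedes the relation $8\pi G\rho=3N/L^2$, from which 22 extra dimensions had been inferred. With the calibration of $L$ used in that inference, the observed density requires $N\le10$, and every $N$ from 2 to 10 reproduces it. We also find the minimal flat bulk for expanding, shearing, non-tilted Bianchi type-V perfect fluids. None embeds in six-dimensional Minkowski space, and every analytic one embeds locally in seven dimensions. One stiff-fluid solution embeds in six dimensions with a second time direction.

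## 1. Introduction

Since Kaluza and Klein, extra dimensions have offered a geometric origin for forces that look unrelated in four dimensions. In braneworld models they may be large, so they can affect the expansion of the Universe. It is then natural to ask whether cosmological observations can count them.

Covariant extrinsic gravity attributes dark energy to the bending of space-time in the bulk [1–3]. Rostami and Jalalzadeh [3] obtained $\Lambda=3N/L^2$ and adopted $N=7$. Jalalzadeh, Jalalzadeh and Malekolkalami [4] extended the model to Bianchi type V, expressed $L$ through the muon mass and the fine structure constant, and inferred $N=22$. A later fit to data keeps that value fixed [5], and a recent five-dimensional version allows a varying equation of state [6]. The counting arguments assume a diagonal extrinsic curvature with equal components along all normals.

A second way to count is the embedding class, the least number of extra dimensions in a flat bulk. It is at most six for analytic metrics [7]. Class one is well understood for perfect fluids [8], and the known class-one models of type V include those of Roy and Prasad [9]. Class two is much harder, even in vacuum [10,11]. The classification for warped products in codimension two is Riemannian and requires fibres of dimension at least three [12]. We know of no earlier determination of the class of the shearing type-V perfect fluids.

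We obtain a sharp bound from each approach. Section 2 defines the tube independently of the normal frame. Section 3 derives a ceiling on the GDE density, and Section 4 shows that every positive density up to it occurs. Section 5 solves the embedding problem, Section 6 compares with observations, and Section 7 concludes. We use $\hbar=c=1$ and signature $(-+++)$.

## 2. Geometry of the extrinsic tube

Let $K(X,Y)$ be the extrinsic curvature of the brane $(\mathcal M_4,g)$. It takes values in the normal space, which is Euclidean $\mathbb R^N$ except where Section 5 says otherwise. A normal vector $\xi$ defines a shape operator by $g(S_\xi X,Y)=\xi\cdot K(X,Y)$.

In Gaussian coordinates, the bulk metric at normal displacement $\xi$ has determinant $\det g\,[\det(1-S_\xi)]^2$. The extrinsic tube is the ball $|\xi|<L$ over which the bulk action is integrated, and the determinant must not vanish inside it [2,4]. This condition is equivalent to

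$$L\le1/\kappa,\qquad \kappa:=\sup\{|\lambda|:\ \lambda\text{ is a real eigenvalue of }S_\xi,\ |\xi|=1\},\tag{1}$$

with $\kappa=0$ if there is no real eigenvalue. The largest admissible radius is the focal radius $1/\kappa$.

References [3–5] test only the $N$ coordinate normals. They take $K_{ija}=f_1g_{ij}$ for each normal $a$ and set $L=1/f_1$. But the metric already degenerates at $\xi=(L/N)(1,\dots,1)$, at distance $L/\sqrt N$. A constant rotation of the normal frame turns their solution into one that bends along a single normal with curvature $\sqrt Nf_1$. The factor $N$ in $3N/L^2$ therefore reflects the choice of frame.

## 3. Field equations and a ceiling on the dark energy density

For vanishing twist, the induced equations are [2,4]

$$G_{\alpha\beta}=-Q_{\alpha\beta}+8\pi G\,T_{\alpha\beta},\qquad \nabla_\beta K_a-\nabla_\alpha K^\alpha{}_{\beta a}=0.\tag{2}$$

A further equation only fixes the pressure along the extra dimensions. The tensor $-Q_{\alpha\beta}$ is the Einstein tensor constructed from

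$$\mathcal R(X,Y,Z,W)=K(X,Z)\cdot K(Y,W)-K(X,W)\cdot K(Y,Z).\tag{3}$$

This section uses only (1) and (3), so it also applies when twist fields are present.

An observer with unit velocity $v$ measures the GDE density $\rho_v=-Q(v,v)/8\pi G$. In an orthonormal basis of $v^\perp$, put

$$M_v=\tfrac13\sum_iK_{ii}=\tfrac13\big(\operatorname{tr}K+K(v,v)\big).$$

Then

$$8\pi G\rho_v=\sum_{i<j}\big(K_{ii}\cdot K_{jj}-|K_{ij}|^2\big)=3|M_v|^2-\tfrac12\sum_{i,j}|K_{ij}-M_v\delta_{ij}|^2.\tag{4}$$

This identity is familiar from Riemannian submanifold theory [13], where $|M_v|\le\kappa$ would follow at once. In Lorentzian signature it does not, because shape operators can have complex eigenvalues that leave the tube unrestricted. We overcome this by choosing the observer variationally.

Suppose first that

$$M_v\cdot K(v,X)=0\quad\text{for all }X\perp v.\tag{5}$$

If $M_v\neq0$, let $\xi=M_v/|M_v|$. By (5), $S_\xi$ preserves the Euclidean space $v^\perp$. It has three real eigenvalues there, with mean $|M_v|$. Hence $|M_v|\le\kappa$, and (4) gives $8\pi G\rho_v\le3\kappa^2$.

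Along the boost $v\cosh s+X\sinh s$, the derivative of $|M_v|^2$ at $s=0$ is $\frac43M_v\cdot K(v,X)$. So (5) holds at any minimum of $|M_v|^2$ over observers.

A minimum need not exist. Fix a unit timelike vector $n$, and give $K$ one auxiliary normal component $\epsilon\,g(n,X)g(n,Y)$. This component has rank one, so it changes neither (3) nor $\rho_v$. It adds $\epsilon^2[g(n,v)^2-1]^2/9$ to $|M_v|^2$, which now diverges at large boosts. A minimizer $v_\epsilon$ therefore exists, and

$$8\pi G\rho_{v_\epsilon}\le3\kappa_\epsilon^2,$$

where $\kappa_\epsilon$ is (1) for the enlarged tensor.

As $\epsilon\to0$, any sequence of unit normals and associated real eigenvalues has a convergent subsequence. The limit is a real eigenvalue of some $S_\xi$ with $|\xi|\le1$. Thus $\limsup\kappa_\epsilon\le\kappa$, and $\inf_v8\pi G\rho_v\le3\kappa^2$.

Finally, let the GDE have a rest frame $u$, with density $\rho$ and principal pressures $p_i$. Then $\rho_v=\rho+\sum_i(\rho+p_i)v_i^2$, so the infimum equals $\rho$ when all $\rho+p_i\ge0$. We have proved the following.

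**Result 1.** *At any point of any brane, for every $N$ and every extrinsic curvature, $\inf_v8\pi G\rho_v\le3/L^2$. The rest-frame density satisfies*

$$\boxed{8\pi G\rho\le 3/L^2}\tag{6}$$

*in either of two cases:*

1. *The GDE obeys the null energy condition, $\rho+p_i\ge0$.*
2. *$K(u,X)=0$ for all $X\perp u$, with any equation of state.*

The second case contains the background models of [2–6], including the phantom ones.

The two conditions cannot both be dropped. Take $N=3$, identify the normal space with $u^\perp$, and fix a unit vector $e$ in it. For $X,Y\perp u$, set

$$K(X,Y)=(X\cdot Y)e+(X\cdot e)Y+(Y\cdot e)X,\quad K(u,X)=\nu X,\quad K(u,u)=e/2.$$

Equation (3) gives a perfect fluid with $8\pi G\rho=5$ and $8\pi Gp=-2\nu^2$. The part of the matrix $S_\xi$ proportional to $\nu$ is antisymmetric, so the real eigenvalues stay bounded as $\nu\to\infty$. A real eigenvector $(y_0,y)$ of Euclidean norm one must then have $y_0,\ \xi\cdot y=O(1/\nu)$, and its eigenvalue is $\xi\cdot e+O(1/\nu)$. Hence $\kappa\le1+O(1/\nu)$, and (6) fails for this strongly phantom fluid.

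## 4. Attainable densities on the Bianchi type-V brane

The non-tilted type-V perfect-fluid metrics are [4,14]

$$ds^2=-dt^2+a^2dx^2+r_2^2dy^2+r_3^2dz^2,\qquad r_{2,3}=a\,e^{\beta x\mp s},\qquad \dot s=\sigma=B/a^3,\tag{7}$$

with constants $\beta$ and $B$. We assume $H=\dot a/a>0$ and abbreviate

$$b=\beta/a,\qquad k=H^2-b^2,\qquad \zeta=k-\sigma^2,\qquad A=\ddot a/a.$$

The total density and pressure, multiplied by $8\pi G$, are determined by $\mu=3k-\sigma^2$ and $\mu+P=2(\zeta-A)$.

Let $f(a)\in\mathbb R^N$, and let a prime denote $d/d\ln a$. As in [4], the tensor $K^\alpha{}_\beta=\operatorname{diag}(f+f',f,f,f)$ solves the second equation in (2). It gives

$$8\pi G\rho=3|f|^2,\qquad 8\pi Gp=-3|f|^2-2f\cdot f',\qquad \kappa=\max\{|f|,|f+f'|\}.$$

The direction of $f$ need not be fixed. For $N\ge2$, choose

$$f=f_0a^\delta\big(\cos(\nu\ln a),\ \sin(\nu\ln a),\ 0,\dots,0\big).$$

The equation of state is $\omega=-1-2\delta/3$. With dust, the remaining equations reduce to

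$$3H^2=\mu_ma^{-3}+3f_0^2a^{2\delta}+3\beta^2a^{-2}+B^2a^{-6},$$

which contains neither $N$ nor $\nu$. For $L=1/\kappa$ we find

$$8\pi G\rho L^2=\frac{3}{\max\{1,\ (1+\delta)^2+\nu^2\}}.\tag{8}$$

**Result 2.** *For every $N\ge2$ and every constant $\omega\in[-1,1/3]$, solutions of (2) realize every value of $8\pi G\rho L^2$ in $(0,3]$. For $\omega=-1$ they have constant $L$, and hence constant $G$, and include the exact $\Lambda$CDM expansion.*

Thus no function of $N$ can improve (6) or turn it into an equality.

## 5. Embedding a shearing brane in a flat bulk

Reference [4] also assumes that (7) embeds isometrically in Minkowski space. Such an embedding must satisfy the full Gauss, Codazzi and Ricci equations; in particular, the Riemann tensor $R$ equals (3). We now find how many dimensions this takes when $\beta B\ne0$. The function $a(t)$ is arbitrary and smooth. The embedding is smooth and local, and we assume no symmetry for it.

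### 5.1. Curvature of the brane

Use the orthonormal frame $e_0,\dots,e_3$ along the coordinates, and let $\Pi=\langle e_0,e_1\rangle$. For $i,j\in\{0,1\}$, the independent nonzero components are

$$R_{0101}=-A,\qquad R_{2323}=\zeta,\qquad R_{i2j2}=U_{ij},\qquad R_{i3j3}=V_{ij},$$

where $U=-\nabla\nabla r_2/r_2$ and $V=-\nabla\nabla r_3/r_3$ on $\Pi$. Explicitly,

$$U=\begin{pmatrix}-A-\sigma^2-\sigma H&b\sigma\\ b\sigma&k-\sigma H\end{pmatrix},\qquad V=U|_{\sigma\to-\sigma}.$$

It follows that

$$\det U,\ \det V=-Ak\mp\sigma H(\zeta-A),\qquad \tau:=\operatorname{tr}(U\operatorname{adj}V)=-2k(A+2\sigma^2).\tag{9}$$

Define an operator $\hat R$ on bivectors by $\hat RF\wedge F'=R(F,F')\,e_0\wedge e_1\wedge e_2\wedge e_3$. Its square acts as $\lambda_0=-A\zeta$ on $\langle e_0\wedge e_1,e_2\wedge e_3\rangle$. It acts as $(\operatorname{adj}V)U$ on $\Pi\wedge e_2$ and as $(\operatorname{adj}U)V$ on $\Pi\wedge e_3$. Both matrices have the eigenvalues

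$$\lambda_\pm=\lambda_0-\sigma^2(A+2k)\pm\sigma\sqrt\Delta,\qquad \Delta=4k^2(A+\sigma^2)+H^2(\zeta-A)^2.\tag{10}$$

Since $\dot k=2H(A-k)$ and $\dot\sigma=-3H\sigma$, on any time interval

$$A=-2k\iff k=c\sigma^2\ \text{ with }c\text{ constant}.\tag{11}$$

Consequently, none of the following degeneracies can persist on an interval.

- **(D1)** $A=\zeta=0$. Here $c=1$, so $A=-2\sigma^2\ne0$.
- **(D2)** $\det U=\det V=0$. Here $A=\zeta$ and $k(k-\sigma^2)=0$, so $c$ is 0 or 1. But $A=\zeta$ and (11) require $c=1/3$.
- **(D3)** $\lambda_0=\lambda_+=\lambda_-$. Here $A=-2k$ and $\Delta=0$. However, (11) gives $\Delta=\sigma^4[c(c-1)^2\sigma^2+(3c-1)^2b^2]$, and $\sigma^2,b^2$ are different powers of $a$.

We work on the dense open set of times where none of them holds. There $U$ and $V$ are linearly independent. Indeed, $U+V$ is diagonal while $U-V$ is not, so dependence would force $U+V=0$, which implies (D2).

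### 5.2. A splitting property in codimension two

Suppose now that $N=2$, with a normal plane of any nondegenerate signature. The use of $\hat R$ in this setting follows Agaoka [15].

For a symmetric form $C$, let $R_C$ denote (3) with $C$ in place of $K$. The Gauss equation reads $R=\pm R_{C_1}\pm R_{C_2}$. For every linear combination $C$ of $C_1$ and $C_2$,

$$[\hat R_C,\hat R^2]=0.\tag{12}$$

This is a polynomial identity in $C_1,C_2$, so it suffices to check it on the open set where $C_1$ is positive definite. There both forms are diagonal in some basis. Both operators then preserve the three planes spanned by complementary basis bivectors. On each plane $\hat R$ is off-diagonal, so $\hat R^2$ is a scalar, which proves (12).

Let the tangent space be a sum $E\oplus E'$ of two planes. Assume that $\Lambda^2E\oplus\Lambda^2E'$ is an entire eigenspace of $\hat R^2$, and that $R$ does not vanish on both planes. We show that

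$$K(E,E')=0.\tag{13}$$

By (12), $\hat R_C$ preserves the eigenspace, whose wedge product with $E\wedge E'$ vanishes. So $R_C(X,Y,W,Z)=0$ for $X,Y,W\in E$ and $Z\in E'$. This says that the covector $C(\cdot,Z)|_E$ is parallel to every $C(\cdot,W)|_E$. If $C(E,E')\neq0$, then $C$ has rank at most one on $E$, and likewise on $E'$.

If (13) failed, this would hold for a dense set of combinations $C$, and by continuity for $C_1$ and $C_2$. Then $R$ would vanish on both planes, contrary to assumption.

### 5.3. The Gauss equation

Write $\eta_2=K_{22}$, $\eta_3=K_{33}$, $\phi=\eta_2\cdot\eta_2$ and $\psi=\eta_3\cdot\eta_3$. Define

$$\Phi(\phi,\psi)=A(\phi\psi-\zeta^2)+\psi\det U+\phi\det V-\zeta\tau.\tag{14}$$

We show that one of three alternatives holds at each point:

- **(a)** $K(e_2,e_2^\perp)=K(e_3,e_3^\perp)=0$ and $\Phi(\phi,\psi)=0$.
- **(b)** $K(e_2,e_2^\perp)=0$, $K(e_3,e_3^\perp)\neq0$, and $\Phi(\phi,\cdot)$ vanishes identically.
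- **(c)** The same as (b), with $y$ and $z$ interchanged.

First let $\lambda_0\ne\lambda_\pm$. Since (D1) fails, (13) applies to $\Pi\oplus\langle e_2,e_3\rangle$. For $X,Y\in\Pi$, the Gauss equation gives

$$K(X,Y)\cdot\eta_2=U(X,Y),\quad K(X,Y)\cdot\eta_3=V(X,Y),\quad K(X,Y)\cdot K_{23}=0.\tag{15}$$

Because $U,V$ are independent, $\eta_2,\eta_3$ form a basis of the normal plane and the vectors $K(X,Y)$ span it. Hence $K_{23}=0$ and $\eta_2\cdot\eta_3=\zeta$. Solving (15) in the dual basis gives

$$-A=R_{0101}=\frac{\psi\det U+\phi\det V-\zeta\tau}{\phi\psi-\zeta^2},$$

which is (a).

Otherwise, since (D3) fails, $\lambda_0$ equals exactly one of $\lambda_\pm$. These are then real and distinct. The pencil spanned by $U,V$ therefore has two independent real members of rank one. So a basis $w_0,w_1$ of $\Pi$, with $w_0\wedge w_1=e_0\wedge e_1$, makes $U=\operatorname{diag}(U_0,U_1)$ and $V=\operatorname{diag}(V_0,V_1)$.

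The eigenvalues $\lambda_\pm$ are $U_0V_1$ and $U_1V_0$. Order the basis so that $U_1V_0\neq\lambda_0$. Since (D2) fails, $U_1$ and $V_0$ are not both zero. Thus (13) applies to $E=\langle w_0,e_3\rangle$ and $E'=\langle w_1,e_2\rangle$.

The only possible off-diagonal components are now $n_2=K(w_1,e_2)$ and $n_3=K(w_0,e_3)$. As $R$ is diagonal in this basis, the Gauss equation gives $n_2\perp K(E,E)$ and $n_3\perp K(E',E')$. There are three possibilities.

If both are nonzero, the line $n_2^\perp$ is spanned by $n_3$. Then $K(E,E)\perp K(E',E')$, so $A=\zeta=0$, which is excluded.

If both vanish, (15) holds again and gives (a).

Suppose that $n_2=0\ne n_3$; the reverse case is symmetric. Then $K(w_1,w_1)$ and $\eta_2$ lie on the line $n_3^\perp$. Their products with $\eta_2$, $K(w_0,w_0)$ and $\eta_3$ are the rows of

$$\begin{pmatrix}U_1&-A&V_1\\ \phi&U_0&\zeta\end{pmatrix},$$

so all $2\times2$ minors of this matrix vanish. Since

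$$\Phi=\psi(A\phi+U_0U_1)+V_0(\phi V_1-\zeta U_1)-\zeta(A\zeta+U_0V_1),$$

we obtain (b).

If (b) or (c) holds at a point, its inequality persists nearby and excludes the other two alternatives. Every open set therefore contains a smaller one on which a single alternative holds throughout.

### 5.4. The Codazzi equation

Let $K(e_2,e_2^\perp)=0$ on an open set, and let $Z$ be $\partial_t$ or $\partial_x$. We have $\nabla_Ze_2=0$, $\nabla_{e_2}Z=Z(\ln r_2)e_2$ and $\nabla_{e_2}e_2=-\nabla\ln r_2$. The Codazzi equation $(\nabla_ZK)(e_2,e_2)=(\nabla_{e_2}K)(Z,e_2)$ becomes

$$\nabla_Z^\perp(r_2\eta_2)=K(Z,\nabla r_2).$$

Take the product with $r_2\eta_2$ and use $K(X,Y)\cdot\eta_2=U(X,Y)$. The result is

$$Z\big(r_2^2\phi+|\nabla r_2|^2\big)=0,\tag{16}$$

a first integral of the kind that underlies Nölker's decomposition theorem [16]. On a surface of constant $y,z$, it gives

$$\phi=\phi_0+c_2r_2^{-2},\qquad \phi_0=k+\sigma^2-2H\sigma,$$

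with $c_2$ constant. In case (a), likewise, $\psi=\psi_0+c_3r_3^{-2}$ with $\psi_0=k+\sigma^2+2H\sigma$. In case (b) we may insert any second argument in $\Phi$, and we take $c_3=0$. Case (c) is symmetric. In every case,

$$\Phi\big(\phi_0+c_2r_2^{-2},\ \psi_0+c_3r_3^{-2}\big)=0\tag{17}$$

on an open set of the $(t,x)$ plane.

The left side is a polynomial in $e^{-2\beta x}$, so its constant term must vanish. From (9),

$$\phi_0\psi_0-\zeta^2=-4b^2\sigma^2,$$

$$\psi_0\det U+\phi_0\det V=-2Ak(k+\sigma^2)-4\sigma^2H^2(\zeta-A).$$

The terms containing $A$ cancel in (14), leaving

$$\Phi(\phi_0,\psi_0)=-4b^2\sigma^2\zeta.\tag{18}$$

Thus $\zeta=0$ on a dense set of times, and by continuity throughout the embedded region. By (11), $A=-2\sigma^2$ and $\mu=P=2\sigma^2$.

For this exceptional fluid, $A+2k=0$ and $\Delta=4b^2\sigma^4\ne0$, so (a) holds. Also $\det U=\sigma^2\phi_0$ and $\det V=\sigma^2\psi_0$. Equation (17) reduces to

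$$c_2r_2^{-2}\psi_0+c_3r_3^{-2}\phi_0+2c_2c_3r_2^{-2}r_3^{-2}=0.$$

The coefficient of $e^{-4\beta x}$ gives $c_2c_3=0$. Since $\phi_0\psi_0\ne0$, both constants vanish. The Gram determinant of $\eta_2,\eta_3$ is then $-4b^2\sigma^2<0$, so the normal plane is Lorentzian.

This also excludes $N=1$, because one could add a second normal of the same sign.

### 5.5. Embeddings that attain the bound

For small $\epsilon$, the metric $-dt^2+a^2dx^2-\epsilon^2(dr_2^2+dr_3^2)$ is Lorentzian near a given point. Every analytic Lorentzian surface embeds locally and isometrically in $\mathbb R^{1,2}$ [7]. If $a(t)$ is analytic, append to that embedding the four real coordinates

$$\epsilon r_2e^{iy/\epsilon},\qquad \epsilon r_3e^{iz/\epsilon}.$$

This standard rotational construction embeds (7) in $\mathbb R^{1,6}$.

In the exceptional case, $H^2=b^2+\sigma^2$ integrates in conformal time $\vartheta$. After rescaling the coordinates, and interchanging $y,z$ if necessary,

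$$ds^2=C\sinh2\vartheta\,(dx^2-d\vartheta^2)+r_2^2dy^2+r_3^2dz^2,\qquad r_2=e^x\cosh\vartheta,\quad r_3=e^x\sinh\vartheta,$$

with $C>0$. Give $\mathbb R^{2,4}$ the metric $\sum_{j=2,3}(dr_j\,dv_j+d\chi_j^2)$, and set

$$\chi_2=r_2y,\quad v_2=-Ce^{-x}\sinh\vartheta-r_2y^2,\qquad \chi_3=r_3z,\quad v_3=-Ce^{-x}\cosh\vartheta-r_3z^2.$$

Substitution returns the line element above.

**Result 3.** *Consider an expanding, non-tilted Bianchi type-V perfect fluid with nonzero shear and any equation of state.*

1. *No open region embeds isometrically in $\mathbb R^{1,5}$ or in a flat five-dimensional space.*
2. *A region embeds in some flat six-dimensional space if and only if $\mu=P=2\sigma^2$ there. That space must be $\mathbb R^{2,4}$.*
3. *Every analytic solution embeds locally in $\mathbb R^{1,6}$.*

*The analytic solutions therefore have embedding class exactly three, apart from the exceptional stiff fluid, which has class two.*

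### 5.6. Twist fields and the type-I brane

Shear also forces a twist field, whatever the value of $N$. Suppose that $\mu+P\ne0$ and that the twist curvature vanishes at a point. By the Ricci equation, the shape operators commute there. The Ricci tensor is a polynomial in them, so they preserve its simple eigenspace, spanned by $e_0$. Then $K_{0i}=0$ for $i=1,2,3$, and so $R_{0212}=0$. This contradicts $R_{0212}=b\sigma$. A shearing type-V brane with $\mu+P\neq0$ thus has no twist-free embedding in any flat bulk.

The method extends to type I. Let the scale factors $a_i$ obey $H_i=H+B_i/a^3$, with distinct constants $B_i$ summing to zero. Let $\mu$ be a finite sum of terms $\mu_ja^{-n_j}$, with $\mu_j\ge0$ and $n_j<6$. This includes dust, radiation and a cosmological constant, as well as the shearing $\beta=0$ models of [4].

The solution is analytic. Near the singularity, $tH_i\to p_i$ and $t^2\ddot a_i/a_i\to p_i(p_i-1)$, where the Kasner exponents $p_i$ are distinct, nonzero and less than one. For $\{i,j,l\}=\{1,2,3\}$, the eigenvalues of $\hat R^2$ satisfy

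$$\lambda_i=-\frac{\ddot a_i}{a_i}H_jH_l,\qquad t^4\lambda_i\to p_1p_2p_3(1-p_i).$$

They are therefore distinct and nonzero except at isolated times.

If $N=2$, Eq. (13) makes $K$ diagonal. With $\eta_i=K_{ii}$, the Gauss equation and (16) give, along a comoving world line,

$$\eta_i\cdot\eta_j=H_iH_j+\delta_{ij}c_i/a_i^2.$$

Three vectors in a plane have zero Gram determinant, so

$$c_1c_2c_3+c_2c_3\dot a_1^2+c_1c_3\dot a_2^2+c_1c_2\dot a_3^2=0.$$

This identity continues analytically to $t\to0$, where $\dot a_i^2=t^{2p_i-2+o(1)}$. Hence two of the constants vanish, say $c_2=c_3=0$, and $\eta_2,\eta_3$ have a singular Gram matrix. But $\lambda_2\ne\lambda_3$ makes $U,V$ independent, so (15) makes $\eta_2,\eta_3$ a basis. This is a contradiction.

The construction in Section 5.5 still applies, so these type-I models also have class exactly three.

## 6. Observational constraints on the number of extra dimensions

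To turn (6) into a number, we need a value for $L$. Reference [4] matches the gauge action integrated over the tube to electromagnetism, and ties the brane thickness $l$ to the muon mass:

$$L=\frac{2\alpha\,l^3M_{\rm Pl}^2}{3\sqrt\pi\,g_N},\qquad l=\frac{\pi\sqrt N}{m_\mu},\qquad g_N=\frac{\Gamma(\frac{N+1}2)}{\Gamma(\frac{N+2}2)}.\tag{19}$$

We adopt this calibration as a hypothesis and do not derive it. Result 1 then gives

$$\rho\le\rho_{\max}(N)=\frac{27\,g_N^2}{32\pi^6\alpha^2N^3}\,\frac{m_\mu^6}{M_{\rm Pl}^2}.\tag{20}$$

This ceiling is the density of [4] divided by $N$. It decreases with $N$, because $g_N=\frac{2}{\sqrt\pi}\int_0^{\pi/2}\sin^N\theta\,d\theta$ does. Table 1 evaluates it for $m_\mu=105.658$ MeV, $\alpha^{-1}=137.036$ and $M_{\rm Pl}=1.22089\times10^{19}$ GeV.

| $N$ | $10^{123}\rho_{\max}/M_{\rm Pl}^4$ | Largest allowed $\Omega h^2$ |
|---|---|---|
| 9 | 1.997 | 0.548 |
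| **10** | **1.317** | **0.361** |
| 11 | 0.904 | 0.248 |
| 12 | 0.641 | 0.176 |
| 22 | 0.058 | 0.016 |

*Table 1. The ceiling (20) on the present GDE density.*

Planck finds $\Omega_\Lambda h^2=0.3107\pm0.0082$ [17], and the density adopted in [4] corresponds to $0.348$. Both exceed the ceiling for $N=11$ and lie below that for $N=10$. Therefore

$$\boxed{N\le10}.\tag{21}$$

The conclusion holds for any measured value above $0.25$, so the Hubble tension does not affect it. At $N=22$, the ceiling is about twenty times smaller than the observed density.

The hypothesis of Result 1 is needed only at the present epoch. It holds for a cosmological constant and for the present-day values $\omega_0>-1$ preferred by DESI [18].

By Result 2, every $N$ from 2 to 10 reproduces the observed $\Lambda$CDM background exactly, with $L$ given by (19). The density alone cannot distinguish these values. If the twist group $SO(N)$ is also required to contain $SO(10)$, the only possibility is $N=10$, a fourteen-dimensional bulk.

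These statements concern the effective equations (2), in which matter curves the bulk inside the brane. In an exactly flat bulk, the Gauss equation gives $G_{\alpha\beta}=-Q_{\alpha\beta}$, so the ceiling applies to the total density. Since $\Omega_{\rm tot}h^2\simeq0.45$, Table 1 then gives $N\le9$. Combining this with Result 3, a shearing type-V brane in an exactly Minkowskian bulk must have $3\le N\le9$.

## 7. Conclusions

The GDE density obeys the sharp bound $8\pi G\rho\le3/L^2$. Under the null energy condition this requires no symmetry and no ansatz for the extrinsic curvature. The earlier value $N=22$ came from a tube that extends beyond its focal points. With the same calibration, the data allow at most ten extra dimensions, and no smaller upper bound follows from (2) and the observed density. This numerical limit depends on the calibration (19), whereas Results 1–3 do not.

Shear supplies a bound from below. An isotropic universe generically needs only one extra dimension. Any nonzero shear in a non-tilted type-V perfect fluid raises the minimum in Minkowski space to three, however small the shear is. For $\mu+P\ne0$, it also forces a twist field. Cosmic shear has not been detected, so this bound states what a detection would imply for a flat bulk.
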